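\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\newcommand{\re}{\mathop{}\!\mathrm{re^*}}
\newcommand{\LA}{\mathop{}\!\mathrm{La^*}}
\newcommand{\RLA}{\mathop{}\!\mathrm{La_R^*}}
\newcommand{\midb}{\binom{n}{\lfloor n/2\rfloor}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cons}[thm]{Construction}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\title{Middle layers are not optimal in rainbow Tur\'an problems for posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\RLA(n,P)$ be the largest size of a family $\cF\subseteq 2^{[n]}$ that can be partitioned into antichains so that no induced copy of the poset $P$ has all its members in different antichains. Taking as many middle layers as possible and coloring by size gives $\RLA(n,P)\ge (\re(P)+o(1))\midb$. Patk\'os asked whether this bound is asymptotically tight for every $P$. We show that it is not. We give an explicit counterexample on 44 elements, and we prove that the excess over $\re(P)$ can be linear in $|P|$. The proof combines a rigidity lemma for copies with distinct set sizes and a random construction that uses no algebra.

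We also answer the other questions of Patk\'os on rainbow forcing: there are infinitely many minimal posets that rainbow force the three-element antichain, and neither their height nor their width is bounded.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in extremal set theory is whether the largest families with a given property are, at least asymptotically, unions of layers of the Boolean lattice. This paper gives a negative answer for the rainbow version of the forbidden subposet problem. We write $[n]=\{1,2,\dots,n\}$, $[0]=\emptyset$, and $2^{[n]}$ for the power set of $[n]$. A \textit{copy} of a poset $P$ in a family $\cF\subseteq 2^{[n]}$ is the image of a map $\varphi:P\to\cF$ such that $\varphi(p)\subseteq\varphi(q)$ if and only if $p\leqslant q$. Thus all our copies are strong (induced). The largest size of a family in $2^{[n]}$ with no copy of $P$ is denoted by $\LA(n,P)$. For chains it was determined by Sperner \cite{S} and Erd\H os \cite{E}. The study of general posets began with Katona and Tarj\'an \cite{KT}; see \cite{GP} for an overview.

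For a long time it was conjectured \cite{B,GLu,P15} that, for every $P$, a union of middle layers is asymptotically optimal. This is true for tree posets, by theorems of Bukh \cite{B} (for weak copies) and of Boehnlein and Jiang \cite{BJ}. Ellis, Ivan and Leader \cite{EIL} disproved it for Boolean lattices of dimension at least four, and Tompkins \cite{T} recently disproved it for the four-element diamond $\Diamond$. Both constructions label the ground set by vectors over a finite field.

Patk\'os \cite{P} introduced the following rainbow problem. A coloring of a poset is \textit{proper} if every color class is an antichain, and a subposet is \textit{rainbow} if no two of its elements share a color. Let $\RLA(n,P)$ be the largest size of a family $\cF\subseteq 2^{[n]}$ that has a proper coloring with no rainbow copy of $P$. Coloring each set by its size is always proper. The rainbow copies in this coloring are those whose members have pairwise distinct sizes, and we call such copies \textit{size-distinct}. Let $\re(P)$ be the largest $r$ such that, for all $n$, the $r$ middle layers of $2^{[n]}$ contain no size-distinct copy of $P$. Then $\re(P)\ge |P|-1$ and
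\begin{equation}\label{trivial}
\RLA(n,P)\ge (\re(P)+o(1))\midb .
\end{equation}
Patk\'os deduced $\RLA(n,P)=O_P\big(\midb\big)$ from a theorem of Methuku and P\'alv\"olgyi \cite{MP}, and he proved that equality holds in \eqref{trivial} for tree posets, antichains and complete bipartite posets. He pointed out that the example of \cite{EIL} does not carry over, and posed the following problem.

\begin{prob}[Patk\'os \cite{P}]\label{problem}
Is there a poset $P$ such that $\liminf_{n\to\infty}\RLA(n,P)/\midb>\re(P)$?
\end{prob}

Our main result gives such a poset.

\begin{thm}\label{main}
Let $P_0$ be the subposet of $2^{[15]}$ that consists of all sets of size $0$, $1$, $14$ or $15$, the sets $[j]$ with $2\le j\le 13$ and $j\neq 8$, and the set $\{1,2,3,4,8,9,10,11\}$. Then $|P_0|=44$ and $\re(P_0)=43$, but for all large enough $n$ we have
\[
\RLA(n,P_0)\ge \left(43+7\cdot 10^{-5}\right)\midb .
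\]
\end{thm}

We have made no effort to optimize the constant. The gain can be repeated, so the middle layers are in general not even optimal up to a factor that tends to 1 as the poset grows.

\begin{thm}\label{linear}
For every $k\ge 44$ there is a poset $P$ on $k$ elements such that $\re(P)=k-1$ and, for all large enough $n$,
\[
\RLA(n,P)\ge\left(k-1+7\cdot 10^{-5}\left\lfloor\frac{k-1}{43}\right\rfloor-o(1)\right)\midb .
\]
\end{thm}

The constructions of \cite{EIL,T} use one layer more than the conjectured extremal family. They work because a copy of the forbidden poset in those layers must have several members in one suitably thinned layer. A size-distinct copy meets every layer at most once, and a standard averaging argument shows that nothing of this kind can work for Problem \ref{problem}.

\begin{prop}\label{onemore}
Let $P$ be a poset and let $n$ be large enough. If $\cF$ is contained in the $\re(P)+1$ middle layers of $2^{[n]}$ and $|\cF|>\re(P)\midb$, then $\cF$ contains a size-distinct copy of $P$.
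\end{prop}

So a counterexample colored by size needs at least $\re(P)+2$ layers, and ours uses exactly this many. The difficulty is that a copy now has a spare layer, and it may skip whichever layer is the most inconvenient. We deal with this in two steps. First we show that the rainbow condition can force an arbitrary intersection pattern with one set in each layer, up to a single extra element (Lemma \ref{rigid}). Then we find a pattern of eight sets and a family in nine layers that avoids it wherever the extra element is inserted (Lemma \ref{barrier}). This family has two sparse layers, defined by a random collection of large sets that we call triggers. Copies that use both sparse layers are excluded as in Tompkins's argument \cite{T}, with the number of triggers in a set in place of its nullity. Copies that skip one of them are excluded by deleting some sets from a further layer. This deletion is affordable because the density of sets that contain a trigger can be made to grow by a factor close to 1 per layer. Up-sets generated by random large sets go back at least to Talagrand \cite{Tal}.

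\medskip

The upper bounds of \cite{P} rest on the notion of forcing. A poset $Q$ \textit{rainbow forces} $P$ if every proper coloring of $Q$ contains a rainbow copy of $P$. The set $M(P)$ consists of those $Q$ that rainbow force $P$ while no proper subposet of $Q$ does. Let $A_k$ denote the antichain on $k$ elements. Patk\'os showed that $M(A_2)$ has a single member and asked whether $M(A_3)$ is finite. He also asked whether the height and the width of the members of $M(P)$ are bounded in terms of $|P|$. Both answers are negative.

\begin{thm}\label{forcing}
Let $k\ge 3$ and $N\ge 3$.
\begin{enumerate}[(i)]
\item $M(A_k)$ contains a poset of height at least $N$ and width at most $k$.
\item $M(A_k)$ contains a poset of width at least $N$ and height at most $\max\{5,k\}$.
\item $M(\Diamond)$ contains a poset of width at least $N$.
\end{enumerate}
In particular, $M(A_k)$ and $M(\Diamond)$ are infinite.
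\end{thm}

Section 2 contains the proof of Theorem \ref{forcing}. Section 3, which can be read independently, contains the proofs of Proposition \ref{onemore}, Theorem \ref{main} and Theorem \ref{linear}. We close with some remarks and open problems in Section 4.

\medskip

\textbf{Notation and terminology.} The \textit{height} and the \textit{width} of a poset are the sizes of its largest chain and largest antichain. The chain on $k$ elements is $C_k$. The diamond $\Diamond$ has a smallest element, a largest element and two incomparable \textit{middle} elements. \textit{Layer $j$} of $2^{[n]}$ is the family of all $j$-element subsets of $[n]$. If $j=n/2+O(1)$, then layer $j$ has $(1+o(1))\midb$ members. A copy of a poset in $r$ consecutive layers of some Boolean lattice can be moved to the $r$ middle layers of $2^{[n]}$, for every large $n$, by adding the same new elements to all its members.

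\section{Results on minimal rainbow forcing posets}

In this section we prove Theorem \ref{forcing}. Suppose that $Q$ rainbow forces $P$. We call $q\in Q$ \textit{essential} if $Q\setminus\{q\}$ does not rainbow force $P$. A proper coloring restricts to a proper coloring of every subposet, so every subposet of $Q$ that rainbow forces $P$ contains all essential elements. Some subposet of $Q$ belongs to $M(P)$. It is therefore enough to construct forcing posets that contain a long chain, or a large antichain, of essential elements.

We begin with $A_3$. Call a proper coloring \textit{good} if it has no rainbow $A_3$.

\begin{cons}\label{tall}
The poset $T_N$ has elements $a_1,a_2,a_3$, $b_1,b_2,b_3$, $u_1,\dots,u_N$ and $v_0,\dots,v_N$. Assign the real interval $[i,i+1]$ to $v_i$, the point $i$ to $u_i$, the point $0$ to each $a_j$, and the point $N+1$ to each $b_j$. Put $p<q$ if everything assigned to $p$ is strictly smaller than everything assigned to $q$, and add the two relations $a_1<a_2$ and $b_1<b_2$.
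\end{cons}

\begin{lem}\label{talllem}
The poset $T_N$ has width $3$ and rainbow forces $A_3$. The elements of the chain $u_1<\dots<u_N$ are essential.
\end{lem}

\begin{proof}
Pairwise intersecting intervals have a common point. Hence the width is 3, and the antichains of size 3 are
\[
\{v_0,a_j,a_3\}\ \ (j=1,2),\qquad \{v_{i-1},u_i,v_i\}\ \ (1\le i\le N),\qquad \{v_N,b_j,b_3\}\ \ (j=1,2).
\]
Suppose that $T_N$ has a good coloring. One of $a_1,a_2$ differs in color from $a_3$, so $v_0$ has the color of some $a_j$. Suppose that $v_{i-1}$ has the color of an element placed at the point $i-1$, where $1\le i\le N$. That element is below both $u_i$ and $v_i$, so $v_{i-1}$ differs in color from both. It follows that $v_i$ has the color of $u_i$. By induction, $v_N$ has the color of $u_N$. But the argument used for $v_0$ shows that $v_N$ has the color of some $b_j$, and $u_N<b_j$. This is a contradiction.

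Now delete $u_h$. Take as color classes the pairs $\{a_3,v_0\}$, $\{u_i,v_i\}$ for $i<h$, $\{v_{i-1},u_i\}$ for $i>h$, and $\{v_N,b_3\}$, and give every other element its own color. Each remaining antichain of size 3 contains one of these pairs, so the coloring is good.
\end{proof}

\begin{cons}\label{wide}
The poset $W_N$ has elements $x_0,\dots,x_N$, $y_1,\dots,y_N$, $z$ and $c_1,c_2,c_3$. Its relations are the following:
\begin{itemize}
\item $x_j<y_i$ whenever $j\notin\{i-1,i\}$;
\item $z<x_N$, and $z<y_i$ for all $i$;
\item $c_1<c_2<c_3$, and each of these is below all of $x_1,\dots,x_N,y_1,\dots,y_N$.
\end{itemize}
\end{cons}

\begin{lem}\label{widelem}
The poset $W_N$ has height $5$ and rainbow forces $A_3$. The elements of the antichain $\{y_1,\dots,y_N\}$ are essential.
\end{lem}

\begin{proof}
The claim about the height is clear. Suppose that $W_N$ has a good coloring. The elements $c_1,c_2,c_3$ have three different colors, and each of them forms an antichain with $z$ and $x_0$. So $z$ and $x_0$ have the same color, say red. As $z<x_N$, the element $x_N$ has another color, say blue.

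Let $1\le i<N$. The element $y_i$ is above $z$ and $x_N$, so it is neither red nor blue. If $x_{i-1}$ is red, then the antichain $\{x_{i-1},x_i,y_i\}$ shows that $x_i$ is red or has the color of $y_i$. The second option would make $\{x_0,x_i,x_N\}$ rainbow. Hence $x_0,\dots,x_{N-1}$ are all red. Since $y_N$ is above $z$, it is not red, and the antichain $\{x_{N-1},x_N,y_N\}$ shows that it is blue. But then the antichain $\{x_{N-1},y_{N-1},y_N\}$ is rainbow, a contradiction.

Now delete $y_h$. Color $z,x_0,\dots,x_{h-1}$ red, $x_h,\dots,x_N$ blue and the remaining $y_i$ green, and give $c_1,c_2,c_3$ three new colors. This coloring is proper. Each $c_j$ is incomparable only with red elements, so a rainbow $A_3$ would have a red, a blue and a green element. However, the only red or blue elements incomparable with $y_i$ are $x_{i-1}$ and $x_i$, and these have the same color because $i\ne h$.
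\end{proof}

\begin{proof}[Proof of Theorem \ref{forcing}]
Let $Q$ be $T_N$ or $W_N$. Let $Q^+$ be the disjoint union of $Q$ and the chains $C_4,\dots,C_k$, with no relations between different parts (so $Q^+=Q$ if $k=3$). In a proper coloring of $Q^+$, a rainbow $A_3$ in $Q$ extends greedily to a rainbow $A_k$, because $C_i$ carries $i$ different colors. If $Q\setminus\{q\}$ has a good coloring, then extending it with new colors gives a proper coloring of $Q^+\setminus\{q\}$ with no rainbow $A_k$, because an antichain meets each added chain at most once. So $Q^+$ rainbow forces $A_k$, and the essential elements of $Q$ remain essential. Parts (i) and (ii) now follow from Lemmas \ref{talllem} and \ref{widelem}.

For (iii), consider the poset on the elements $x_0,\dots,x_N$, $a_1,\dots,a_N$, $b_1,\dots,b_N$ generated by the relations $x_0<x_N$ and
\[
a_i<x_{i-1}<b_i,\qquad a_i<x_i<b_i\qquad (1\le i\le N).
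\]
In a proper coloring with no rainbow diamond, $x_{i-1}$ and $x_i$ have the same color for every $i$. This contradicts $x_0<x_N$, so the poset rainbow forces $\Diamond$.

The $a_i$ are minimal and the $b_i$ are maximal, so the middle elements of any diamond are among the $x_i$. Apart from the pairs $\{x_{i-1},x_i\}$, the only incomparable pair of these with a common lower bound is $\{x_1,x_N\}$, and as $N\ge3$ it has no common upper bound. Moreover, $a_i$ is the only common lower bound of $x_{i-1}$ and $x_i$. So after deleting $a_h$ we avoid rainbow diamonds by coloring $x_0,\dots,x_{h-1}$ red and $x_h,\dots,x_N$ blue, and giving every other element its own color. Thus $\{a_1,\dots,a_N\}$ is an antichain of essential elements.
\end{proof}

\section{Results on $\RLA(n,P)$}

All families in this section are colored by size, so our task is to find large families with no size-distinct copy of a given poset. We first show that one extra layer is not enough.

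\begin{proof}[Proof of Proposition \ref{onemore}]
Let $r=\re(P)$. For large $n$, the $r+1$ middle layers contain a size-distinct copy of $P$. Apply a uniformly random permutation of $[n]$ to it. Each member of the resulting copy is uniformly distributed in its layer, and no layer is used twice. Hence the expected number of members outside $\cF$ is at most the sum of the densities of the complement of $\cF$ in these layers. This sum is at most $r+1-|\cF|/\midb<1$.
\end{proof}

\subsection{Rigid posets}

A \textit{pattern} of length $m\ge1$ is a sequence $\cQ=(Q_0,Q_1,\dots,Q_m)$ of subsets of $[m]$ with $|Q_i|=i$. Note that $Q_0=\emptyset$ and $Q_m=[m]$. A sequence of sets $F_0,F_1,\dots,F_m$ is a \textit{stretched copy of $\cQ$ based at $s$} if there is a $j\in\{0,1,\dots,m+1\}$ such that
\begin{enumerate}[(a)]
\item $|F_i|=s+i$ for $i<j$, and $|F_i|=s+i+1$ for $i\ge j$;
\item $F_i\subseteq F_{i'}$ whenever $Q_i\subseteq Q_{i'}$;
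\item $|F_i\cap F_{i'}|=s+|Q_i\cap Q_{i'}|$ whenever $i,i'<j$.
\end{enumerate}
In other words, the sets lie in the layers $s,\dots,s+m+1$ and skip layer $s+j$, and below the skipped layer they intersect exactly as the pattern does.

\begin{cons}\label{PQ}
Given a pattern $\cQ$ of length $m$, let $d=m+8$. Define sets $S_2,S_3,\dots,S_{d-2}\subseteq[d]$ by $S_i=[i]$ for $i\in\{2,3,d-3,d-2\}$, and
\[
S_{4+i}=[4]\cup\{4+x:x\in Q_i\}\qquad (0\le i\le m).
\]
The poset $P(\cQ)$ consists of these sets and all subsets of $[d]$ of size $0$, $1$, $d-1$ or $d$, ordered by inclusion.
\end{cons}

We have $|S_i|=i$, $S_4=[4]$ and $S_{d-4}=[d-4]$. The number of elements of $P(\cQ)$ is $2+2d+(d-3)=3d-1$.

\begin{lem}\label{tight}
The poset $P(\cQ)$ has a copy whose members have sizes $0,1,\dots,3d-2$. Consequently $\re(P(\cQ))=|P(\cQ)|-1$.
\end{lem}

\begin{proof}
Define $t:P(\cQ)\to\{0,1,\dots,2d-2\}$ by
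\[
t(\emptyset)=0,\quad t(\{x\})=x-1,\quad t(S_i)=d-1,\quad t([d]\setminus\{x\})=d-2+x,\quad t([d])=2d-2,
\]
and let $\varphi(S)=S\cup\{d+1,\dots,d+t(S)\}$. If $S\subseteq S'$, then $t(S)\le t(S')$, and so $\varphi(S)\subseteq\varphi(S')$. The converse holds because $\varphi(S)\cap[d]=S$. The empty set is mapped to size $0$, the singletons to sizes $1,\dots,d$, the sets $S_i$ to sizes $d+1,\dots,2d-3$, the complements of singletons to sizes $2d-2,\dots,3d-3$, and $[d]$ to size $3d-2$. So $3d-1$ consecutive layers can contain a size-distinct copy, and fewer layers clearly cannot.
\end{proof}

The next lemma says that with one more layer there is still very little freedom.

\begin{lem}\label{rigid}
Suppose that $\varphi$ is a size-distinct copy of $P(\cQ)$ in the $3d$ layers $\ell,\ell+1,\dots,\ell+3d-1$. Then the sets $F_i=\varphi(S_{4+i})$, $0\le i\le m$, form a stretched copy of $\cQ$ based at $s=\ell+d+3$.
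\end{lem}

\begin{proof}
For $x\in[d]$ write $L_x=\varphi(\{x\})$ and $H_x=\varphi([d]\setminus\{x\})$. The copy is induced, so we can choose $w_x\in L_x\setminus H_x$. Every $S\in P(\cQ)$ either contains $\{x\}$ or is contained in $[d]\setminus\{x\}$. Therefore
\begin{equation}\label{witness}
w_x\in\varphi(S)\quad\text{if and only if}\quad x\in S.
\end{equation}
In particular, the elements $w_x$ are distinct. Let $W=\{w_x:x\in[d]\}$. If $x\neq y$, then $L_x\subseteq H_y$, and by \eqref{witness} the difference contains $d-2$ elements of $W$. So
\begin{equation}\label{gap}
|H_y|-|L_x|\ge d-2\qquad (x\ne y).
\end{equation}

Fix $x$. The $d-1$ sets $H_y$ with $y\ne x$ have distinct sizes, so by \eqref{gap} one of them has size at least $|L_x|+2d-4$. The set $\varphi([d])$ is larger still, and its size is at most $\ell+3d-1$. Hence $|L_x|\le \ell+d+2$ for every $x$. If we had $|F_0|\le\ell+d+2$, then the $d+4$ sets
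\[
\varphi(\emptyset),\ L_1,\dots,L_d,\ \varphi(S_2),\ \varphi(S_3),\ \varphi(S_4)=F_0
\]
would have distinct sizes among the $d+3$ numbers $\ell,\dots,\ell+d+2$. This is impossible, so $|F_0|\ge \ell+d+3=s$.

We argue in the same way at the top. Fix $y$. By \eqref{gap}, one of the $d-1$ sets $L_x$ with $x\ne y$ has size at most $|H_y|-2d+4$, and $\varphi(\emptyset)$ is smaller still. Hence $|H_y|\ge\ell+2d-3$ for every $y$. If we had $|F_m|\ge \ell+2d-3$, then the $d+4$ sets
\[
\varphi([d]),\ H_1,\dots,H_d,\ \varphi(S_{d-2}),\ \varphi(S_{d-3}),\ \varphi(S_{d-4})=F_m
\]
would have distinct sizes among the $d+3$ numbers $\ell+2d-3,\dots,\ell+3d-1$. So $|F_m|\le\ell+2d-4=s+m+1$.

Let $G_i=F_i\setminus W$. By \eqref{witness} we have $|F_i|=4+i+|G_i|$. Moreover $G_0\subseteq G_i\subseteq G_m$, and the two bounds above give $|G_0|\ge s-4$ and $|G_m|\le s-3$. Thus $|F_i|\in\{s+i,s+i+1\}$ for every $i$. The sizes are distinct, so $|F_i|=s+i+1$ implies $|F_{i+1}|=s+i+2$ when $i<m$. This gives an index $j$ for which (a) holds. Property (b) holds because $\varphi$ preserves inclusion. Finally, if $i,i'<j$, then $G_i$ and $G_{i'}$ have size $s-4$ and contain $G_0$, so both are equal to $G_0$. By \eqref{witness},
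\[
|F_i\cap F_{i'}|=|G_0|+|S_{4+i}\cap S_{4+i'}|=s+|Q_i\cap Q_{i'}|,
\]
which is (c).
\end{proof}

\subsection{Random triggers}

We use the pattern $\cQ_0$ of length 7 given by
\[
Q_4=\{4,5,6,7\},\qquad Q_i=[i]\quad (i\neq 4).
\]
It is a maximal chain in which one set has been replaced. Its important features are that $Q_3\cap Q_4=\emptyset$ and $Q_3\subseteq Q_5$. Observe that $P(\cQ_0)$ is the poset $P_0$ of Theorem \ref{main}, with $d=15$.

Seven full layers contain no stretched copy of $\cQ_0$, since such a copy has members of eight different sizes. The following lemma shows that one can do better.

\begin{lem}\label{barrier}
Let $s=n/2+O(1)$. There is a family $\cH$ in the layers $s,s+1,\dots,s+8$ of $2^{[n]}$ that contains no stretched copy of $\cQ_0$ based at $s$ and satisfies
\[
|\cH|\ge\left(7+7.2\cdot10^{-5}-o(1)\right)\midb .
\]
\end{lem}

\begin{proof}
Let $\cT\subseteq 2^{[n]}$ be a family, whose members we call \textit{triggers}. For $A\subseteq[n]$, let $\tau(A)$ be the number of triggers contained in $A$. A set $A$ with $s\le|A|\le s+8$ belongs to $\cH$ if it satisfies the condition in the following table, where a dash means that there is no condition.
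\[
\begin{array}{c|ccccccccc}
|A|-s&0&1&2&3&4&5&6&7&8\\ \hline
\tau(A)&=0&-&-&\ge1&\ge1&-&=0&\le1&\le1
\end{array}
\]

We first show that, for any choice of $\cT$, the family $\cH$ contains no stretched copy of $\cQ_0$ based at $s$. Suppose that $F_0,\dots,F_7\in\cH$ is one, and let $j$ be as in the definition.

Assume first that $j\le4$. Then $|F_5|=s+6$, so $F_5$ contains no trigger. The size of $F_3$ is $s+3$ or $s+4$, so $F_3$ contains a trigger. This contradicts $F_3\subseteq F_5$.

Assume next that $j\ge5$. Then $F_0$, $F_3$ and $F_4$ have sizes $s$, $s+3$ and $s+4$. By (b) and (c), the set $F_3\cap F_4$ contains $F_0$ and has size $s$, so it equals $F_0$. Each of $F_3$ and $F_4$ contains a trigger. These two triggers are different, because $F_0$ contains none. Both are contained in $F_7$, so $\tau(F_7)\ge2$. But $F_7$ has size $s+7$ or $s+8$, and so $\tau(F_7)\le 1$, a contradiction.

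It remains to choose $\cT$ so that $\cH$ is large. Let
\[
t=\lfloor n/32\rfloor,\qquad \mu=\frac1{250},\qquad \gamma=\frac{16}{15},
\]
and put each $t$-element subset of $[n]$ into $\cT$ independently with probability $\mu/\binom{s}{t}$. If $|A|=s+i$ with $0\le i\le 8$, then $\tau(A)$ has a binomial distribution with mean
\[
\mu_i=\mu\frac{\binom{s+i}{t}}{\binom{s}{t}}=\mu\prod_{h=1}^{i}\frac{s+h}{s+h-t}=\mu\gamma^i+o(1).
\]
By independence, $\mathbb E\binom{\tau(A)}{2}\le\mu_i^2/2$. The union bound and the Bonferroni inequality give
\[
\mu_i-\frac{\mu_i^2}{2}\le\mathbb P(\tau(A)\ge1)\le\mu_i,\qquad \mathbb P(\tau(A)\ge2)\le\frac{\mu_i^2}{2}.
\]
Summing the expected densities of $\cH$ in the nine layers, we obtain
\begin{align*}
\frac{\mathbb E|\cH|}{\midb}&\ge 3+(1-\mu_0)+(1-\mu_6)+\sum_{i=3}^{4}\left(\mu_i-\frac{\mu_i^2}{2}\right)+\sum_{i=7}^{8}\left(1-\frac{\mu_i^2}{2}\right)-o(1)\\
&=7+\mu\left(\gamma^3+\gamma^4-1-\gamma^6\right)-\frac{\mu^2}{2}\left(\gamma^6+\gamma^8+\gamma^{14}+\gamma^{16}\right)-o(1).
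\end{align*}
Here $\gamma^3+\gamma^4-1-\gamma^6=0.03527\ldots>0.035$ and $\gamma^6+\gamma^8+\gamma^{14}+\gamma^{16}=8.425\ldots<8.5$. So the right-hand side is at least
\[
7+\frac{0.035}{250}-\frac{4.25}{250^2}-o(1)=7+7.2\cdot10^{-5}-o(1),
\]
and some choice of $\cT$ gives a family of the required size.
\end{proof}

\begin{rem}
The function $\gamma^3+\gamma^4-1-\gamma^6$ vanishes at $\gamma=1$, and its derivative there is $3+4-6=1$. This is the source of the gain, and it is the reason why $Q_3$ and $Q_4$ lie well above their intersection. The function is negative for $\gamma\ge2$, so it is essential that the density of sets containing a trigger grows slowly from one layer to the next.
\end{rem}

\subsection{Proofs of the main theorems}

We combine the two previous subsections in a form that can be iterated.

\begin{lem}\label{window}
Let $\ell=n/2+O(1)$. There is a family $\cF$ in the $45$ layers $\ell,\ell+1,\dots,\ell+44$ of $2^{[n]}$ that contains no size-distinct copy of $P_0$ and satisfies
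\[
|\cF|\ge\left(43+7.2\cdot10^{-5}-o(1)\right)\midb .
\]
\end{lem}

\begin{proof}
Let $s=\ell+18$. Let $\cF$ consist of the family $\cH$ of Lemma \ref{barrier} in the layers $s,\dots,s+8$, and of all sets in the other 36 layers. Then $\cF$ has the required size. By Lemma \ref{rigid} with $d=15$, a size-distinct copy of $P_0=P(\cQ_0)$ in $\cF$ would contain a stretched copy of $\cQ_0$ based at $s$. By (a), this stretched copy would lie in $\cH$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{tight} gives $\re(P_0)=43$. Color the family of Lemma \ref{window} by size. This coloring is proper and has no rainbow copy of $P_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Write $k-1=43a+b$ with $0\le b<43$, and let $h=a+b$. Let $R_1,\dots,R_a$ be copies of $P_0$, and let $R_{a+1},\dots,R_h$ be copies of $C_2$. Each $R_i$ has a smallest and a largest element. Form $P$ by placing these posets on top of each other, identifying the largest element of $R_i$ with the smallest element of $R_{i+1}$. Then $|P|=43a+b+1=k$, and $P$ has elements $z_0<z_1<\dots<z_h$ such that $R_i$ is the interval between $z_{i-1}$ and $z_i$.

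By Lemma \ref{tight}, each $R_i$ has a copy with sizes $0,1,\dots,|R_i|-1$. Take these copies on disjoint ground sets, and add to each member of the $i$th copy the largest members of all earlier copies. The result is a copy of $P$ with sizes $0,1,\dots,k-1$. So $\re(P)=k-1$.

Split the $45a+b$ middle layers of $2^{[n]}$ into $h$ blocks of consecutive layers, numbered from the bottom. The first $a$ blocks have 45 layers each, and the others have one layer each. For $i\le a$, let $\cF_i$ be the family of Lemma \ref{window} in the $i$th block. For $i>a$, let $\cF_i$ be the whole $i$th block. Then $\cF_i$ contains no size-distinct copy of $R_i$, and $\cF=\bigcup_{i=1}^h\cF_i$ has size at least
\[
\left(43a+b+7.2\cdot10^{-5}a-o(1)\right)\midb .
\]

Suppose that $\varphi$ is a size-distinct copy of $P$ in $\cF$. Let $\omega(i)\in[h]$ be the number of the block that contains $\varphi(z_i)$. The sequence $\omega(0),\dots,\omega(h)$ is non-decreasing. Let $i\ge1$ be the smallest index with $\omega(i)\le i$, which exists because $\omega(h)\le h$. Then $\omega(i-1)\ge i$, and so $\omega(i-1)=\omega(i)=i$. Thus $\varphi$ maps all of $R_i$ into $\cF_i$, a contradiction. Coloring $\cF$ by size completes the proof.
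\end{proof}

\section{Concluding remarks}

Triggers also give a short proof of Tompkins's result \cite{T} that two layers are not asymptotically optimal for the diamond, although with a worse constant than his. For $s=\lfloor n/2\rfloor$, take the $s$-sets with $\tau=0$, the $(s+1)$-sets with $\tau\ge1$ and the $(s+2)$-sets with $\tau\le1$. The two middle sets of a diamond would contain different triggers, so the family is diamond-free. With the parameters of Lemma \ref{barrier}, its expected size is at least $\big(2+\mu(\gamma-1)-\frac{\mu^2}{2}(\gamma^2+\gamma^4)-o(1)\big)\midb$, and the coefficient exceeds 2.

We have not determined the asymptotics of $\RLA(n,P_0)$, and $P_0$ is probably far from the smallest counterexample. Our argument needs several comparable sets inside the pattern, as well as the singletons below them and the complements of singletons above them. It therefore says nothing about posets of very small height.

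\begin{prob}
Does equality hold in \eqref{trivial} for every poset of height two?
\end{prob}

Theorem \ref{linear} shows that the ratio of the two sides of \eqref{trivial} can stay bounded away from 1 as $|P|$ grows. We do not know whether it can be arbitrarily large.

\begin{prob}
Is there an absolute constant $C$ such that $\RLA(n,P)\le (C\re(P)+o(1))\midb$ for every poset $P$?
\end{prob}

Finally, $M(P)$ has a single member if $P$ is a chain, and by \cite{P} also if $P$ is $A_2$ or $A_2$ with a smallest element added. By Theorem \ref{forcing}, adding both a smallest and a largest element to $A_2$ already makes $M(P)$ infinite. It would be interesting to characterize the posets $P$ for which $M(P)$ is finite.

\end{document}
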